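\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Nonvanishing cohomology on finite groups of Lie type:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sprehn's theorem that an untwisted finite group of
Lie type over $\F_{p^r}$ with Coxeter number at most $p$ has nonzero mod-$p$
cohomology in degree $r(2p-3)$. Testerman's theorem and commutator collection
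are replaced by a single difference equation. We also give a short calculation
of the cohomology of $GL_n\F_{p^r}$ in this degree for all $n$, $p$ and $r$,
removing Sprehn's hypothesis that $p=2$ or $r=1$.
\end{abstract}

\section{Introduction}

Let $q=p^r$, and write
\[ d=r(2p-3) \]
throughout. Quillen~\cite{Quillen} calculated the cohomology of $GL_n\F_q$
away from $p$. At $p$, even locating the first nonzero class is a problem.
Friedlander and Parshall~\cite{FP} showed that there is none in positive
degrees below $d$. Barbu~\cite{Barbu} found one in degree $2p-2$ for $r=1$ and
$2\leq n\leq p$, and Bendel, Nakano and Pillen~\cite{BNP} showed that degree
$d$ is attained for $2\leq n\leq p-2$. See~\cite{Bendel} for a survey,
and~\cite{LS} for classes in higher degrees.

Our first aim is to prove the main theorem of Sprehn~\cite{Sprehn,Thesis}.
Here $T\leq B$ are a maximal torus and a Borel subgroup, and $X_\alpha$ is a
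root subgroup; the notation is fixed in section~\ref{notation}.

\begin{thm}[Sprehn]\label{main}
Let $G$ be an untwisted finite group of Lie type over $\F_q$, with nonempty
root system and Coxeter number at most $p$. For every simple root $\alpha$,
pullback followed by transfer,
\[ H^*(X_\alpha;\F_p)^T\cong H^*(X_\alpha\rtimes T;\F_p)\longrightarrow
H^*(B;\F_p)\xrightarrow{\ \tr\ }H^*(G;\F_p), \]
is an injection of graded modules over the Steenrod algebra. Consequently
$H^*(GL_2\F_q;\F_p)$ embeds in $H^*(G;\F_p)$ as such a module, and
\[ H^{r(2p-3)}(G;\F_p)\neq0. \]
\end{thm}

Our second aim is the following calculation.

\begin{thm}\label{gln}
For all $p$, all $r\geq1$ and all $n\geq2$,
\[ \dim H^{r(2p-3)}(GL_n\F_{p^r};\F_p)=
\begin{cases}1&\mbox{if }n\leq p,\\0&\mbox{if }n>p.\end{cases} \]
\end{thm}

\noindent
This is proved in~\cite{Thesis} when $p=2$ or $r=1$, and left open otherwise.
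For $p$ odd, $r>1$ and $n>2$, we know of no earlier calculation outside the
range $p\geq n+2$ studied in~\cite{BNP}.

\subsection{Earlier arguments}

Sprehn detects his classes on an elementary abelian subgroup of order $q$ whose
nontrivial elements are regular unipotent. We keep this idea, together with his
use of the double coset formula. The difficulty lies in finding the subgroup.
He first shows by Hall's commutator collection that a Sylow $p$-subgroup has
exponent $p$. He then applies Testerman's theorem on
$A_1$-overgroups~\cite{Testerman}, whose original proof goes through the simple
types case by case, and finally analyzes Frobenius maps on subgroups isomorphic
to $\Ga$.

The subgroup can also be extracted from work of Serre. One may use his
principal homomorphism, constructed by reduction from characteristic
zero~\cite{Serre} (see also~\cite{McNinch}), or his power maps $t\mapsto u^t$,
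constructed from the Campbell--Hausdorff law and an exponential
isomorphism~\cite{Moursund}, \cite[sec.~2]{BDP}. So its existence is not new.

We use none of these results. We solve the equation $\phi(t+1)=\phi(t)u$ one
root coordinate at a time, and uniqueness of the solution makes $\phi$ a
homomorphism. The hypothesis on the Coxeter number enters only through the fact
that $(t+1)^m-t^m$ has degree $m-1$ for $0<m<p$. The underlying idea, that
powers in a nilpotent group depend polynomially on the exponent, goes back to
P.~Hall~\cite{Hall} and Lazard~\cite{Lazard}.

For Theorem~\ref{gln}, we take from~\cite{Thesis} the idea of restricting to
the hook subgroup. We also use its count of weights along the first row and
last column, which builds on~\cite{Quillen,FP}. In place of the towers of
spectral sequences and successive detection lemmas of~\cite{Thesis}, we use one
idempotent, obtained by scaling that row and column by all elements of $\F_q$,
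including zero. (Splittings by the multiplicative monoid of $\F_q$ are familiar
in generic representation theory~\cite{Kuhn}.) Taking invariants under
$GL_{n-2}\F_q$ and computing one differential then handles all $p$ and $r$ at
once.

\subsection{Outline}

Section~\ref{background} recalls the background on cohomology.
Section~\ref{lietype} proves Theorem~\ref{main}. Section~\ref{dimension} proves
Theorem~\ref{gln}, and is not needed for Theorem~\ref{main}.

\section{Cohomology of $GL_2$}\label{background}

\subsection{Standard facts}

Groups in this section are finite, and coefficients lie in a field of
characteristic $p$. We use the following textbook facts; see~\cite{AM}.
\begin{enumerate}
\item Restriction to a subgroup lands in the invariants of its normalizer. It
is injective if the index is prime to $p$. If the subgroup is moreover normal,
it is an isomorphism onto those invariants.
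\item (Double coset formula) For $A,B\leq G$,
\[ \res^G_A\tr^G_B=\sum_{g\in A\backslash G/B}
\tr^A_{A\cap gBg^{-1}}\res^{gBg^{-1}}_{A\cap gBg^{-1}}c_{g^{-1}}^*. \]
The transfer from the trivial group to a nontrivial $p$-group is zero.
\item Pullbacks and transfers commute with Steenrod operations~\cite{Evens}.
\item Extending the coefficient field commutes with taking cohomology and with
taking invariants.
\end{enumerate}

\subsection{The additive group}\label{additive}

The space $H^1(\F_q^N;\F_q)$ consists of the additive maps $\F_q^N\to\F_q$. It
has as a basis the $p^j$th powers of the $N$ coordinate functions, for
$0\leq j<r$. When $p=2$, the ring $H^*(\F_q^N;\F_q)$ is polynomial on this
basis. When $p$ is odd, it is the exterior algebra on this basis tensored with
the polynomial algebra on the Bocksteins of the basis elements. Here the
Bockstein $\beta$ is extended $\F_q$-linearly from $\F_p$ coefficients.

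For $N=1$, let $x_j$ be the class of $c\mapsto c^{p^j}$, and let
$y_j=\beta x_j$. Pullback along multiplication by $\lambda\in\F_q$ scales both
by $\lambda^{p^j}$. Thus the nonzero class
\[ \prod_{j=0}^{r-1}x_jy_j^{p-2}, \]
of degree $d$, is scaled by $\lambda^{q-1}$. Since $\F_q$ is a Sylow
$p$-subgroup of $GL_2\F_q$, on which the diagonal matrices induce all of
$\F_q^\times$, facts 1 and 4 give:

\begin{lemma}\label{gl2}
Restriction embeds $H^*(GL_2\F_q;\F_p)$ in $H^*(\F_q;\F_p)^{\F_q^\times}$, and
the latter is nonzero in degree $d$.\qed
\end{lemma}

\section{Nonvanishing classes for Coxeter number at most $p$}\label{lietype}

\subsection{Notation}\label{notation}

Let $\bar G$ be a connected reductive group over $\F_q$. Choose a maximal torus
and a Borel subgroup $\bar T\leq\bar B$ defined over $\F_q$, and let $\bar U$
be the unipotent radical of $\bar B$. Write $G,T,B,U$ for the groups of
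$\F_q$-points, so that $B=U\rtimes T$. As in~\cite{Thesis}, twisted groups are
excluded: every root is defined over $\F_q$.

Each root $\alpha$ then has a root homomorphism $\epsilon_\alpha:\Ga\to\bar G$
over $\F_q$, with
$\tau\epsilon_\alpha(c)\tau^{-1}=\epsilon_\alpha(\alpha(\tau)c)$ for
$\tau\in\bar T$. Put $X_\alpha=\epsilon_\alpha(\F_q)\cong\F_q$. The height
$\hgt\alpha$ of a positive root is the sum of its coefficients on the simple
roots. The Coxeter number $h$ is one more than the greatest height.

We need two facts from the structure theory~\cite[sec.~14]{Borel}.
\begin{enumerate}[(S1)]
\item Fix an order on the positive roots. Every $u\in\bar U$ is uniquely a
product $\prod_{\alpha>0}\epsilon_\alpha(z_\alpha(u))$, and the coordinates
$z_\alpha$ identify $\bar U$ with an affine space over $\F_q$.
\item (Bruhat decomposition) $\bar G$ is the union of the sets
$\bar U\dot w\bar B$, with $w$ in the Weyl group. The group
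$\bar U\cap\dot w\bar B\dot w^{-1}$ is generated by the $\epsilon_\gamma(\Ga)$
with $\gamma>0$ and $w^{-1}\gamma>0$.
\end{enumerate}

By (S1), $z_\alpha(vu)$ is a polynomial over $\F_q$ in the coordinates of $v$
and $u$. Conjugation by $\tau\in\bar T$ is an automorphism which scales each
$z_\gamma$ by $\gamma(\tau)$. So in every monomial of this polynomial, the
roots indexing the factors add up to $\alpha$. Setting $u=1$ and then $v=1$, we
find that
\begin{equation}\label{law}
z_\alpha(vu)=z_\alpha(v)+z_\alpha(u)+P_\alpha(v,u),
\end{equation}
where each monomial of $P_\alpha$ has total height $\hgt\alpha$ and contains
both a coordinate of $v$ and a coordinate of $u$.

In particular, for $\alpha$ simple, $P_\alpha=0$ and $z_\alpha:\bar U\to\Ga$ is
a homomorphism. The pullback in Theorem~\ref{main} is along the resulting
projection
\[ \pi_\alpha:B\to X_\alpha\rtimes T,\qquad
u\tau\mapsto\epsilon_\alpha(z_\alpha(u))\tau. \]

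\subsection{A line of regular unipotents}

\begin{prop}\label{line}
If $h\leq p$, there is a homomorphism $\phi:\F_q\to U$ such that
$z_\alpha(\phi(t))=t$ for every simple root $\alpha$.
\end{prop}

\begin{proof}
Let $u\in U$ have all its coordinates equal to $1$. Call
$f\in\bar U(\F_q[t])$ a \emph{curve} if each coordinate $f_\alpha=z_\alpha(f)$
has degree at most $\hgt\alpha$. We claim that, for any prescribed value
$f(0)\in U$, exactly one curve satisfies the polynomial identity
\begin{equation}\label{difference}
f(t+1)=f(t)u.
\end{equation}
By~\eqref{law}, this identity says that
\[ f_\alpha(t+1)-f_\alpha(t)=1+P_\alpha(f(t),u)\qquad\mbox{for all }\alpha>0. \]
We solve by induction on height. The right side involves only the $f_\gamma$ of
smaller height. Its degree is less than $\hgt\alpha$, because each monomial of
$P_\alpha$ contains a coordinate of $u$. Since $\hgt\alpha<p$, the polynomials
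\[ (t+1)^m-t^m=mt^{m-1}+\cdots\qquad(1\leq m\leq\hgt\alpha) \]
form a basis for the polynomials of degree less than $\hgt\alpha$. So there is
exactly one solution $f_\alpha$ of degree at most $\hgt\alpha$ with the
prescribed constant term. This proves the claim.

Let $\phi$ be the solution with $\phi(0)=1$. For simple $\alpha$ we have
$P_\alpha=0$, so $\phi_\alpha=t$. Now fix $s\in\F_q$. Both $\phi(s+t)$ and
$\phi(s)\phi(t)$ are curves, the latter by~\eqref{law}. Both
satisfy~\eqref{difference} and take the value $\phi(s)$ at $t=0$. Hence they
are equal.
\end{proof}

The nontrivial elements of $\phi(\F_q)$ are regular unipotent, by the usual
Bruhat argument. We need this in the following form.

\begin{lemma}\label{regular}
Let $A=\phi(\F_q)$. If $g\in G$ and $g\notin B$, then $A\cap gBg^{-1}=1$.
\end{lemma}

\begin{proof}
Write $g\in v\dot w\bar B$ with $v\in\bar U$. Since $w\neq1$, some simple root
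$\alpha$ has $w^{-1}\alpha<0$. By (S2), the homomorphism $z_\alpha$ vanishes on
$\bar U\cap\dot w\bar B\dot w^{-1}$. It therefore vanishes on the conjugate of
this group by $v$, which is $\bar U\cap g\bar Bg^{-1}$. But $z_\alpha$ is
injective on $A$.
\end{proof}

\subsection{Cohomology}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{regular}, every term of the double coset formula for
$\res^G_A\tr^G_B$ with $g\notin B$ is a transfer from the trivial group, and so
vanishes. Thus $\res^G_A\tr^G_B=\res^B_A$, and
\[ \phi^*\circ\tr^G_B\circ\,\pi_\alpha^*=(\pi_\alpha\phi)^*
=\epsilon_\alpha^*:\ H^*(X_\alpha\rtimes T;\F_p)\to H^*(\F_q;\F_p). \]
This is restriction to the Sylow subgroup $X_\alpha$, which is injective. Hence
$\tr^G_B\circ\,\pi_\alpha^*$ is injective. It respects Steenrod operations by
fact 3.

Finally, $T$ acts on $X_\alpha\cong\F_q$ by scalars, so
$H^*(X_\alpha;\F_p)^T$ contains $H^*(\F_q;\F_p)^{\F_q^\times}$. The remaining
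assertions follow from Lemma~\ref{gl2}.
\end{proof}

Sprehn's refinement for symplectic groups follows as in~\cite{Sprehn}.

\begin{cor}
If $p$ is odd and $2\leq 2n\leq p$, then $H^*(SL_2\F_q;\F_p)$ embeds in
$H^*(Sp_{2n}\F_q;\F_p)$ over the Steenrod algebra, and
$H^{r(p-2)}(Sp_{2n}\F_q;\F_p)\neq0$.
\end{cor}

\begin{proof}
The Coxeter number is $2n$. On the long simple root subgroup, $T$ acts through
the squares in $\F_q^\times$. The invariants of the squares contain the
cohomology of $SL_2\F_q$, by fact 1. With $\F_q$ coefficients they also contain
$\prod_jx_jy_j^{(p-3)/2}$, of degree $r(p-2)$.
\end{proof}

\section{The degree $r(2p-3)$ cohomology of $GL_n\F_q$}\label{dimension}

The Coxeter number of $GL_n\F_q$ is $n$, so Theorem~\ref{main} supplies the
lower bound in Theorem~\ref{gln}. We now prove the upper bound. By fact 4 we may
use coefficients in $\F_q$, and we omit them from the notation.

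\subsection{An idempotent}

Let $n\geq2$, and let $Q\leq GL_n\F_q$ consist of the matrices
\[ (a,b,c;g)=\begin{bmatrix}1&a&c\\0&g&b\\0&0&1\end{bmatrix},
\qquad g\in M=GL_{n-2}\F_q. \]
Then $Q$ contains a Sylow $p$-subgroup of $GL_n\F_q$. Also $Q=K\rtimes M$,
where the \emph{hook subgroup} $K$ is defined by $g=1$. For all $s,t\in\F_q$,
zero included,
\[ \sigma_{s,t}(a,b,c;g)=(sa,\,tb,\,stc;\,g) \]
is an endomorphism of $Q$ which preserves $K$ and fixes $M$ pointwise. We have
$\sigma_{s,t}\sigma_{s',t'}=\sigma_{ss',tt'}$. Define
\[ e=\sum_{s,t\in\F_q}\sigma_{s,t}^*. \]
If $st\neq0$, then $\sigma_{s,t}^*e=e$. If $st=0$, then $\sigma_{s,t}^*e=0$,
since each term is repeated a multiple of $q$ times. Hence $e^2=(q-1)^2e=e$.

The idempotent $e$ acts on $H^*(Q)$ and on $H^*(K)$. It commutes with
restriction from $Q$ to $K$, and with the action of $M$. By naturality, it also
splits off a direct summand of the Lyndon--Hochschild--Serre spectral sequence
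of any extension preserved by all the $\sigma_{s,t}$.

\begin{lemma}\label{hook}
\begin{enumerate}[(a)]
\item $eH^k(K)=0$ for $0\leq k<d$.
\item $(eH^d(K))^M$ has dimension at most one, and is zero if $n>p$.
\end{enumerate}
\end{lemma}

\noindent
The proof occupies section~\ref{hookproof}. First we deduce the theorem.

\subsection{Detection on the hook subgroup}

\begin{prop}\label{detection}
For $n\geq2$ and $0<k\leq d$, the map
\[ H^k(GL_n\F_q)\to(eH^k(K))^M,\qquad\xi\mapsto e(\xi|_K), \]
is injective.
\end{prop}

\begin{proof}
We use induction on $n$. Let $\xi\neq0$. The copies of $GL_{n-1}\F_q$ obtained
by omitting one coordinate are all conjugate, so $\xi$ vanishes on all of them
or on none.

Suppose it vanishes on all of them. This is automatic for $n=2$, as $GL_1\F_q$
has order prime to $p$. When $st=0$, the image of $\sigma_{s,t}$ lies in one of
these copies, so $\sigma_{s,t}^*(\xi|_Q)=0$. When $st\neq0$, the map
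$\sigma_{s,t}$ is conjugation by $\diag(s,1,\dots,1,t^{-1})$, so it fixes
$\xi|_Q$. Therefore
\[ e(\xi|_Q)=(q-1)^2\xi|_Q=\xi|_Q\neq0. \]
By Lemma~\ref{hook}(a), the spectral sequence
\[ H^i(M;eH^j(K))\Rightarrow eH^{i+j}(Q) \]
is zero in the rows $j<d$. So restriction $eH^k(Q)\to eH^k(K)$ is injective,
and $e(\xi|_K)\neq0$.

Otherwise $n\geq3$, and $\xi$ is nonzero on the copy which omits the second
coordinate. The hook subgroup $K'$ of this copy lies in $K$, and the inclusion
commutes with the $\sigma_{s,t}$. Hence $e(\xi|_K)$ restricts to
$e(\xi|_{K'})$, which is nonzero by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gln}]
Proposition~\ref{detection} and Lemma~\ref{hook}(b) give the upper bound, and
Theorem~\ref{main} gives the lower bound.
\end{proof}

With Lemma~\ref{hook}(a), the proposition also recovers the
Friedlander--Parshall vanishing range $0<k<d$.

\subsection{Invariants in the cohomology of the hook subgroup}\label{hookproof}

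We begin with an observation of Quillen~\cite[Lem.~16]{Quillen}.

\begin{lemma}\label{digits}
Let $\rho_0,\dots,\rho_{r-1}$ be nonnegative integers such that
$\sum\rho_jp^j$ is a positive multiple of $q-1$. Then $\sum\rho_j\geq r(p-1)$,
with equality only if every $\rho_j=p-1$.
\end{lemma}

\begin{proof}
If some $\rho_j\geq p$, subtract $p$ from it and add $1$ to $\rho_{j+1}$,
reading indices modulo $r$. This preserves the hypothesis and lowers
$\sum\rho_j$. When no such move remains, every $\rho_j\leq p-1$, and the
hypothesis forces every $\rho_j=p-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hook}]
Let $Z\leq K$ be the central subgroup defined by $a=b=0$. The quotient $K/Z$ is
an $\F_q$-vector space with coordinates $a_i,b_i$ for $1\leq i\leq n-2$. Both
$e$ and $M$ act on the spectral sequence
\[ E_2=H^*(K/Z)\otimes H^*(Z)\Rightarrow H^*(K). \]
By section~\ref{additive}, $E_2$ has a basis of monomials in the classes
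$a_{ij},b_{ij},x_j$ of the functions $a_i^{p^j},b_i^{p^j},c^{p^j}$ and, for odd
$p$, their Bocksteins $\beta a_{ij},\beta b_{ij},y_j$. The extension is given
by the cocycle $((a,b),(a',b'))\mapsto\sum_ia_ib_i'$, and the Bockstein of a
transgressive class is transgressive. So
\begin{equation}\label{dtwo}
d_2x_j=\pm\omega_j,\qquad d_2y_j=0,\qquad
\mbox{where }\omega_j=\sum_ia_{ij}b_{ij}.
\end{equation}

\emph{Step 1: the image of $e$.}
Consider a monomial. Let $\rho_j$ count its factors among the
$a_{ij},\beta a_{ij},x_j,y_j$, and let $\kappa_j$ count its factors among the
$b_{ij},\beta b_{ij},x_j,y_j$. (For $p=2$, only the generators of degree one
occur.) Then $\sigma_{s,t}^*$ multiplies the monomial by
$s^{\sum\rho_jp^j}t^{\sum\kappa_jp^j}$, where $0^0=1$. Now $\sum_{s\in\F_q}s^N$
is $-1$ if $N$ is a positive multiple of $q-1$, and is $0$ otherwise. So $e$
fixes the monomial if both exponents are positive multiples of $q-1$, and kills
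it otherwise.

Suppose the monomial is fixed, and apply Lemma~\ref{digits} to $\rho$ and
$\kappa$. If $p$ is odd, let $N\leq r$ be the number of its factors $x_j$, and
$N'$ the number of its factors $\beta a_{ij},\beta b_{ij}$. Its degree is
\[ \sum_j\rho_j+\sum_j\kappa_j-N+N'\ \geq\ 2r(p-1)-r=d. \]
Equality requires $N=r$, $N'=0$ and all $\rho_j=\kappa_j=p-1$. If $p=2$, its
degree is at least $\max(\sum\rho_j,\sum\kappa_j)\geq r=d$. Equality requires
that every factor be counted by both sums and that all $\rho_j=1$, so the
monomial is $x_0\cdots x_{r-1}$.

Thus $eE_2$ vanishes in total degrees below $d$, which proves (a). To describe
degree $d$, let $V_j$ be the span of the $a_{ij}$. It is the $j$th Frobenius
twist of the standard module $V_0$ of $M$, and the $b_{ij}$ span its dual. For
every $p$, the degree $d$ part of $eE_2$ is the $M$-module
\[ D=\bigoplus_{\mathbf m}\ (W_{\mathbf m}\otimes W_{\mathbf m}^*)\cdot
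\prod_jx_jy_j^{p-2-m_j},\qquad W_{\mathbf m}=\bigotimes_j\Lambda^{m_j}V_j. \]
The sum is over tuples $\mathbf m=(m_0,\dots,m_{r-1})$ with
$0\leq m_j\leq\min(p-2,n-2)$, and $M$ fixes the $x_j$ and $y_j$.

Since $eE_2$ vanishes in degree $d-1$, the degree $d$ part of $eE_\infty$ is a
submodule of $D\cap\ker d_2$. Taking invariants is left exact, so
\begin{equation}\label{bound}
\dim(eH^d(K))^M\leq\dim(D^M\cap\ker d_2).
\end{equation}

\emph{Step 2: the invariants of $M$.}
We claim that
$(W_{\mathbf m}\otimes W_{\mathbf m}^*)^M=\End_M(W_{\mathbf m})$ is
one-dimensional. For $p=2$ this is clear, as $\mathbf m=0$. Let $p$ be odd. The
monomial basis $a_{\mathbf I}$ of $W_{\mathbf m}$ is indexed by tuples
$\mathbf I$ of subsets $I_j\subset\{1,\dots,n-2\}$ with $|I_j|=m_j$. The $i$th
factor of the diagonal torus of $M$ acts on $a_{\mathbf I}$ with exponent
$\sum_{j:\,i\in I_j}p^j$. These exponents lie in $[0,q-1)$ and determine
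$\mathbf I$. So the basis vectors have distinct characters, and any
$M$-endomorphism is diagonal, say
$a_{\mathbf I}\mapsto\lambda_{\mathbf I}a_{\mathbf I}$.

Suppose $\mathbf I'$ arises from $\mathbf I$ by replacing $i\in I_j$ with
$i'\notin I_j$, for a single $j$. The transvection $a_i\mapsto a_i+a_{i'}$
sends $a_{\mathbf I}$ to a vector in which $a_{\mathbf I'}$ has coefficient
$\pm1$. Hence $\lambda_{\mathbf I}=\lambda_{\mathbf I'}$. Such replacements
connect all the tuples, and the claim follows.

Each $\omega_j$ is $M$-invariant. For $0\leq m\leq p-1$, its power
\begin{equation}\label{power}
\omega_j^m=m!\sum_{|I|=m}\ \prod_{i\in I}a_{ij}b_{ij}
\end{equation}
is nonzero exactly when $m\leq n-2$. Different $\omega_j$ involve disjoint sets
of generators. So by the claim, $D^M$ has the basis
\[ \theta_{\mathbf m}=\prod_j\omega_j^{m_j}x_jy_j^{p-2-m_j}. \]

\emph{Step 3: the differential.}
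By~\eqref{dtwo},
\[ d_2\theta_{\mathbf m}=\sum_j\pm\Big(\omega_j\prod_l\omega_l^{m_l}\Big)
\cdot\prod_{l\neq j}x_l\cdot\prod_ly_l^{p-2-m_l}. \]
In each term, the monomial in the $x_l$ and $y_l$ determines both $j$ and
$\mathbf m$. So no cancellation can occur when $d_2$ is applied to a linear
combination of the $\theta_{\mathbf m}$. Since $m_j+1\leq p-1$,
equation~\eqref{power} shows that the $j$th term vanishes only if $m_j=n-2$.

Hence a cycle in $D^M$ can involve only the tuple
$\mathbf m=(n-2,\dots,n-2)$, and this tuple occurs only when $n\leq p$.
Together with~\eqref{bound}, this proves (b).
\end{proof}

\end{document}
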